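\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\oK}{\overline{K}}
\newcommand{\dto}{\stackrel{d}{\rightarrow}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{ass}{Assumptions}

\title{A short proof of the limit law for expansive block empirical likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Expansive block empirical likelihood (EBEL) gives confidence regions for time
series parameters without a choice of block length. Nordman, Bunzel and Lahiri
showed that its log-ratio and Lagrange multiplier converge in distribution to the
value and the solution of a convex program driven by Brownian motion. Their proof
is delicate because the solution may lie on the boundary of a random domain, where
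the logarithmic integrand is singular. This paper proves the same theorem, under
the same assumptions, from one pointwise inequality. Dividing the finite-sample
multiplier by an explicit scalar near one makes it feasible and nearly optimal for
the limiting program, so no estimate of the singularity is needed. The inequality
also shows that the scaled log-ratio is a locally Lipschitz function of the path of
block sums.
\end{abstract}

\noindent\textit{Key words and phrases.} Brownian motion, convex duality,
empirical likelihood, weak dependence.

\section{Introduction}\label{sec1}

The empirical likelihood (EL) of Owen \cite{O88,O90} yields likelihood ratio
statistics with chi-square limits for independent data, with no parametric model.
Kitamura \cite{K97} recovered such limits for weakly dependent series by applying
EL to blocks of a common length, which the user must select. Nordman, Bunzel and
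Lahiri \cite{NBL} removed that choice by taking all initial segments of the sample
as blocks. Their main theorem states that the resulting expansive block empirical
likelihood (EBEL) has a distribution-free limit, obtained by optimizing a
logarithmic integral of Brownian motion. Zhang and Shao \cite{ZS14} found a limit
of the same type for blocks of length proportional to the sample size. In
\cite{ZS16} they studied coverage bounds for both methods, quoting the EBEL limit
from \cite{NBL}.

The difficulty in the theorem is that the finite-sample and limiting optimization
problems have different domains, and the logarithm is singular at the edge of each.
The proof in \cite{NBL} shrinks candidate multipliers by a fixed factor
$1-\epsilon$, compares sums with integrals through Taylor bounds, and lets first
$n\to\infty$ and then $\epsilon\to0$. The last limit requires a further truncation
argument, showing that the reciprocal of the argument of the logarithm is
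integrable at each cluster point of the multipliers. One could instead appeal to
the epi-convergence theory of convex functions (cf.\ \cite{RW98}, Chapter~7), but
this transfers the treatment of the boundary to the quoted theorems.

Here we give a direct proof that avoids these steps. We regard the block sums as a
step function, so that the statistic and its limit are exactly the same functional
of two nearby paths. We then shrink the multiplier by a factor matched to the
uniform distance between the paths. With this factor, the two integrands can be
compared at every point, however near the singularity; see (\ref{eq:key}).
Integrating the comparison gives convergence of both the log-ratio and the
multiplier.

Several ingredients come from earlier work. The dual form of EL is standard; it is
used for asymptotics by Hjort, McKeague and Van Keilegom \cite{HMV09} and is
recorded for EBEL in \cite{ZS16}. The use of Skorohod's theorem, and the zero--one
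argument over orthants in Lemma~\ref{le3}, follow \cite{NBL}. Restoring feasibility
by moving toward a strictly feasible point is a classical device in convex
programming; cf.\ \cite{R75}. A relative of our bound (\ref{eq:lip}) is the
regularity lemma of Garivier, Hadiji, M\'enard and Stoltz \cite{GHMS22}, which
controls a minimal Kullback--Leibler divergence on $[0,1]$ under a shift of the
mean constraint. None of the results of these papers is assumed below.

Section~\ref{sec2} defines EBEL and states Theorems 1 and 2 of \cite{NBL}, which
describe the limit law and assert convergence to it, along with two extensions.
Section~\ref{sec3} has some closing remarks, and Section~\ref{sec4} contains the
proofs.

\section{Expansive block empirical likelihood}\label{sec2}

\subsection{Mean inference}\label{sec2.1}

Let $X_1,\ldots,X_n$ be observations from a strictly stationary $\bR^d$-valued
process with mean $\mu_0$, and let $w$ be a weight function on $[0,1]$. For
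$\mu\in\bR^d$, put $T_{i,\mu}=w(i/n)\sum_{j=1}^i(X_j-\mu)$. The EBEL ratio
is\footnote{The normalizing factor is printed as $n^{-n}$ in \cite{NBL},
Section~2.1. The intended factor, which the proofs there use, is $n^n$.}
\begin{equation}\label{eq:R}
R_n(\mu)=\sup\Biggl\{\prod_{i=1}^n np_i:\ p_i\ge0,\ \sum_{i=1}^np_i=1,\
\sum_{i=1}^np_iT_{i,\mu}=0_d\Biggr\},
\end{equation}
with $\sup\emptyset=0$ and $\log0=-\infty$ throughout. If $0_d$ is interior to the
convex hull of the $T_{i,\mu}$, the Lagrange multiplier $\lambda_{n,\mu}$ is the
unique solution $\lambda$ of
\begin{equation}\label{eq:lam}
\min_{1\le i\le n}(1+\lambda'T_{i,\mu})>0,\qquad
\sum_{i=1}^n\frac{T_{i,\mu}}{1+\lambda'T_{i,\mu}}=0_d;
\end{equation}
see Lemma~\ref{le2}. Otherwise set $\lambda_{n,\mu}=0_d$. At $\mu_0$ the latter
case has probability tending to zero, so this convention is immaterial.

Write $\|\cdot\|$ for the Euclidean norm, $\|h\|_\infty=\sup_{0\le t\le1}\|h(t)\|$,
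and $\mathcal{C}_d[0,1]$ for the continuous $\bR^d$-valued functions on $[0,1]$
under this norm. Let $B$ be a standard $d$-dimensional Brownian motion. The
assumptions are those of \cite{NBL}.

\begin{ass}\leavevmode
\begin{itemize}
\item[(A.1)] $w:[0,1]\to[0,\infty)$ is continuous, and $w>0$ on $(0,c)$ for some
$c\in(0,1]$.
\item[(A.2)] $\Sigma=\sum_{j=-\infty}^\infty\operatorname{Cov}(X_0,X_j)$ is
positive definite, and $Z_n\equiv n^{-1/2}\Sigma^{-1/2}S_n\dto B$ in
$\mathcal{C}_d[0,1]$, where $S_n$ linearly interpolates the values
$S_n(i/n)=\sum_{j=1}^i(X_j-\mu_0)$, $i=0,\ldots,n$.
\end{itemize}
\end{ass}

\subsection{Main distributional results}\label{sec2.2}

By a \emph{path} we mean a bounded Borel function $h:[0,1]\to\bR^d$. Each path
defines a convex program, with domain, objective and value
\begin{gather*}
\oK(h)=\{a\in\bR^d:1+a'h(t)\ge0\text{ for all }t\in[0,1]\},\\
g(a;h)=-\int_0^1\log\bigl(1+a'h(t)\bigr)\,dt\in(-\infty,\infty],\qquad
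m(h)=\inf_{a\in\oK(h)}g(a;h).
\end{gather*}
The limit law comes from the path $f(t)=w(t)B(t)$. As in \cite{NBL}, we write
$g_d=g(\cdot\,;f)$, $\oK_d=\oK(f)$ and
$K_d=\{a\in\bR^d:\min_{0\le t\le1}(1+a'f(t))>0\}$.

\begin{theorem}[\cite{NBL}, Theorem 1]\label{th1}
Under \textup{(A.1)}, there is a random vector $Y_d$ for which the following hold
with probability 1 (w.p.1).
\begin{itemize}
\item[\textup{(i)}] $Y_d$ is the unique minimizer of $g_d$ on $\oK_d$. The set
$K_d$ is open, bounded and convex, with closure $\oK_d$, and $g_d$ is finite,
strictly convex and infinitely differentiable on $K_d$.
\item[\textup{(ii)}] $-\infty<g_d(Y_d)<0$,
$\ \displaystyle Y_d'\int_0^1f(t)\,dt>0$ and
$\ \displaystyle0\le\int_0^1\frac{Y_d'f(t)}{1+Y_d'f(t)}\,dt<\infty$.
\item[\textup{(iii)}] A point $a\in K_d$ satisfies
$\displaystyle\int_0^1\frac{f(t)}{1+a'f(t)}\,dt=0_d$ if and only if $a=Y_d$.
\end{itemize}
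\end{theorem}

The main result identifies $Y_d$ and $-g_d(Y_d)$ as the limits of the scaled
multiplier and log-ratio. We state the convergence jointly.

\begin{theorem}[\cite{NBL}, Theorem 2]\label{th2}
Under \textup{(A.1)--(A.2)}, as $n\to\infty$,
\[
\Bigl(n^{1/2}\Sigma^{1/2}\lambda_{n,\mu_0},\ -\frac1n\log R_n(\mu_0)\Bigr)
\dto\bigl(Y_d,\ -g_d(Y_d)\bigr).
\]
\end{theorem}

\subsection{Extensions to local alternatives and other blocks}\label{sec2.3}

Changing the path gives two further results of \cite{NBL}, Corollary 1(i) and
Theorem 4, whose proofs appear in the supplement to that paper. For the second,
append the backward sums $T_{n+i,\mu}=w(i/n)\sum_{j=1}^i(X_{n-j+1}-\mu)$,
$i=1,\ldots,n$. Define $\tilde R_n(\mu)$ and $\tilde\lambda_{n,\mu}$ from all $2n$
sums by (\ref{eq:R})--(\ref{eq:lam}), with $2n$ in place of $n$.

\begin{corollary}\label{co1}
Suppose that \textup{(A.1)--(A.2)} hold.
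\begin{itemize}
\item[\textup{(i)}] For $v\in\bR^d$ and $f_v(t)=w(t)[B(t)+t\Sigma^{-1/2}v]$,
\[
-n^{-1}\log R_n(\mu_0\pm n^{-1/2}v)\dto-m(f_v).
\]
\item[\textup{(ii)}] Let $\tilde f(t)=w(t)[B(1)-B(1-t)]$ and
$\tilde g_d=g(\cdot\,;f)+g(\cdot\,;\tilde f)$. W.p.1, $\tilde g_d$ has a unique
minimizer $\tilde Y_d$ on $\oK(f)\cap\oK(\tilde f)$, and
$-\tilde g_d(\tilde Y_d)\in(0,\infty)$. Moreover,
\[
\bigl(n^{1/2}\Sigma^{1/2}\tilde\lambda_{n,\mu_0},\
-n^{-1}\log\tilde R_n(\mu_0)\bigr)
\dto\bigl(\tilde Y_d,\ -\tilde g_d(\tilde Y_d)\bigr).
\]
\end{itemize}
\end{corollary}

\section{Conclusions}\label{sec3}

The EBEL limit theorem reflects a deterministic fact: if a path surrounds the
origin, then the value and the solution of its program are stable under uniform
perturbations of the path. Probability is needed only to supply the uniform
approximation and to check that Brownian motion surrounds its starting point. In
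particular, the proof of Theorem~\ref{th2} does not use the sign of $w$ outside
$(0,c)$. It also applies unchanged to estimating functions $G(X_j;\theta_0)$ that
satisfy (A.2) in place of $X_j-\mu_0$. Both variants are noted in \cite{NBL}.

The argument is also quantitative. Suppose that $w$ is Lipschitz and that $Z_n$ and
$B$ are coupled with $\|Z_n-B\|_\infty=O_p(\epsilon_n)$, where $\epsilon_n\to0$.
Then (\ref{eq:lip}) and (\ref{eq:unif}) below, with L\'evy's modulus of continuity
for $B$, give
\[
n^{-1}\log R_n(\mu_0)-g_d(Y_d)=O_p\bigl(\epsilon_n+(n^{-1}\log n)^{1/2}\bigr).
\]
The constant in (\ref{eq:lip}) is random here, so this bound does not by itself
give a rate for the coverage error.

\section{Proofs of main results}\label{sec4}

With $x_-=\max\{-x,0\}$, we measure how well a path $h$ surrounds the origin by
\[
r(h)=\min_{\|u\|=1}\int_0^1[u'h(t)]_-\,dt.
\]
The integral is continuous in $u$. Hence $r(h)>0$ if and only if, for each
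$u\ne0_d$, we have $u'h<0$ on a set of positive measure. Since $x\mapsto x_-$ is
1-Lipschitz, and since $[a'h]_-\le1$ for $a\in\oK(h)$,
\begin{equation}\label{eq:r}
|r(h)-r(k)|\le\|h-k\|_\infty,\qquad \|a\|\,r(h)\le1\quad\text{for }a\in\oK(h).
\end{equation}
The first lemma is the core of the proof.

\begin{lemma}\label{le1}
Let $h$ be a path with $r(h)>0$.
\begin{itemize}
\item[\textup{(i)}] $m(h)$ is finite and is attained at a unique point
$Y(h)\in\oK(h)$.
\item[\textup{(ii)}] If paths $h_n$ satisfy $\|h_n-h\|_\infty\to0$, then $r(h_n)>0$
eventually, $m(h_n)\to m(h)$ and $Y(h_n)\to Y(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The closed convex set $\oK(h)$ contains $0_d$ and is compact by (\ref{eq:r}).
On this set the integrands $-\log(1+a'h(t))$ are uniformly bounded below, so
$g(\cdot\,;h)$ is lower semicontinuous by Fatou's lemma. It therefore attains its
minimum, and $-\infty<m(h)\le g(0_d;h)=0$. If $a\ne b$, then $a'h\ne b'h$ on a set
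of positive measure, because $r(h)>0$. As $-\log$ is strictly convex,
$g(\cdot\,;h)$ is thus strictly convex on the set where it is finite, and the
minimizer is unique.

(ii) Let $k$ be any path with $r(k)>0$, and put $s=1+\|h-k\|_\infty/r(k)$. Since
$\|Y(k)\|\le1/r(k)$ by (\ref{eq:r}), for every $t\in[0,1]$ we have
\begin{equation}\label{eq:key}
0\ \le\ 1+Y(k)'k(t)\ \le\ s+Y(k)'h(t)\ =\ s\bigl[1+(Y(k)/s)'h(t)\bigr].
\end{equation}
Hence $Y(k)/s\in\oK(h)$. Taking logarithms and integrating gives
\begin{equation}\label{eq:sand}
m(h)\ \le\ g\bigl(Y(k)/s;h\bigr)\ \le\ m(k)+\log s.
\end{equation}
Using $\log s\le s-1$, and then exchanging the roles of $h$ and $k$, we obtain
\begin{equation}\label{eq:lip}
|m(h)-m(k)|\le\frac{\|h-k\|_\infty}{\min\{r(h),r(k)\}}.
\end{equation}
Now $r(h_n)\to r(h)>0$ by (\ref{eq:r}), so for large $n$ we may take $k=h_n$, with
$s=s_n\to1$. Then $m(h_n)\to m(h)$ by (\ref{eq:lip}), and so
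$g(Y(h_n)/s_n;h)\to m(h)$ by (\ref{eq:sand}). By lower semicontinuity, each cluster
point of $Y(h_n)/s_n$ in the compact set $\oK(h)$ is a minimizer, and hence equals
$Y(h)$. Thus $Y(h_n)\to Y(h)$.
\end{proof}

The second lemma is the usual EL duality (cf.\ \cite{O90}), proved here for
completeness. The \emph{step path} of $z_1,\ldots,z_N\in\bR^d$ is
$h(t)=z_{\lceil Nt\rceil}$, where $z_0=0_d$. By the separating hyperplane theorem,
$r(h)>0$ holds for this path exactly when $0_d$ is interior to the convex hull of
$z_1,\ldots,z_N$.

\begin{lemma}\label{le2}
Suppose that the step path $h$ of $z_1,\ldots,z_N$ has $r(h)>0$. Then $Y(h)$ is the
only vector $a$ with $\min_i(1+a'z_i)>0$ and $\sum_iz_i/(1+a'z_i)=0_d$. The maximum
of $\prod_iNp_i$ over probability vectors with $\sum_ip_iz_i=0_d$ is $e^{Nm(h)}$.
\end{lemma}

\begin{proof}
The convex function $g(a;h)=-N^{-1}\sum_i\log(1+a'z_i)$ is finite only on the open
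set where $\min_i(1+a'z_i)>0$. Its minimizers are therefore its stationary points
in that set, which proves the first claim. For $a=Y(h)$ and any admissible $p$, the
arithmetic--geometric mean inequality gives
\[
e^{-Nm(h)}\prod_iNp_i=\prod_iNp_i(1+a'z_i)\le\Bigl[\sum_ip_i(1+a'z_i)\Bigr]^N=1.
\]
Equality holds at $p_i=1/[N(1+a'z_i)]$. These weights are admissible, since
$\sum_ip_iz_i=0_d$ by the first claim, and then $\sum_ip_i=\sum_ip_i(1+a'z_i)=1$.
\end{proof}

\begin{lemma}\label{le3}
Under \textup{(A.1)}, $r(f)>0$ w.p.1.
\end{lemma}

\begin{proof}
Let $O$ be one of the $2^d$ open orthants of $\bR^d$. Since
$P(B(1/j)\in O)=2^{-d}$ for all $j\ge1$, the event that $B(1/j)\in O$ for
infinitely many $j$ has probability at least $2^{-d}$. It belongs to
$\bigcap_{\epsilon>0}\sigma(B(t):t\le\epsilon)$, whose events all have probability
0 or 1 by Blumenthal's law (\cite{MP10}, Theorem~2.7). As $w(1/j)>0$ for large $j$,
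it follows that $f$ visits every open orthant w.p.1. For each $u\ne0_d$, the
function $x\mapsto u'x$ is negative throughout some open orthant, so by continuity
$u'f<0$ on an interval.
\end{proof}

Define $Y_d=Y(f)$, so that $g_d(Y_d)=m(f)$. By Lemmas \ref{le1} and~\ref{le3}, the
maps $Y$ and $m$ are continuous on an open subset of $\mathcal{C}_d[0,1]$ that
contains $f$ w.p.1, so $Y_d$ and $g_d(Y_d)$ are measurable.

\begin{proof}[Proof of Theorem \ref{th1}]
Existence and uniqueness of the minimizer follow from Lemmas \ref{le1}(i)
and~\ref{le3}. The remaining claims, which are not needed for Theorem~\ref{th2},
are calculus. The set $K_d$ is convex, is open because $f$ is bounded, and is
bounded by (\ref{eq:r}). Its closure is $\oK_d$, since $\theta\oK_d\subset K_d$ for
$0\le\theta<1$. Near each point of $K_d$, $1+a'f(t)$ is bounded away from zero
uniformly in $t$. So $g_d$ is finite there and may be differentiated under the
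integral any number of times, with $\nabla g_d(a)=-\int_0^1f/(1+a'f)\,dt$. Strict
convexity was shown in the proof of Lemma~\ref{le1}(i). This gives (i). It also
gives (iii), because an interior point minimizes a convex function that is
differentiable there if and only if the gradient vanishes.

For (ii), the coordinates of $\nabla g_d(0_d)=-\int_0^1f\,dt$ are normal with
variance $\int_0^1\!\int_0^1w(s)w(t)\min\{s,t\}\,ds\,dt>0$. So w.p.1 this gradient
is nonzero, and $-\infty<g_d(Y_d)<g_d(0_d)=0$. Put $x(t)=Y_d'f(t)$; then $x>-1$
almost everywhere. From $\log(1+x)\le x$ we get $\int_0^1x\,dt\ge-g_d(Y_d)>0$.
Finally, the convex function $\theta\mapsto g_d(\theta Y_d)$ on $[0,1]$ is smallest
at $1$, so it is nonincreasing, and differentiation gives
$\int_0^1x/(1+\theta x)\,dt\ge0$ for $0\le\theta<1$. As $\theta$ increases from 0
to 1, the integrand decreases from $x$ to $x/(1+x)$. Monotone convergence yields
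$0\le\int_0^1x/(1+x)\,dt\le\int_0^1x\,dt<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Skorohod's theorem (\cite{B99}, Theorem~6.7), weakly convergent laws on a
separable metric space can be realized by almost surely convergent random elements.
Both statistics are functions of $Z_n$, so by (A.2) we may assume that
$\|Z_n-B\|_\infty\to0$ w.p.1. Let $f_n$ be the step path of
\[
z_i=n^{-1/2}\Sigma^{-1/2}T_{i,\mu_0}=w(i/n)Z_n(i/n),\qquad i=1,\ldots,n.
\]
Since $f$ is uniformly continuous, w.p.1
\begin{equation}\label{eq:unif}
\|f_n-f\|_\infty\le\|w\|_\infty\|Z_n-B\|_\infty
+\sup_{|s-t|\le1/n}\|f(s)-f(t)\|\to0.
\end{equation}
By Lemmas \ref{le3} and~\ref{le1}(ii), w.p.1 we have $r(f_n)>0$ eventually,
$Y(f_n)\to Y_d$ and $m(f_n)\to g_d(Y_d)$. Whenever $r(f_n)>0$, comparing
Lemma~\ref{le2} with (\ref{eq:R})--(\ref{eq:lam}) shows that
\[
n^{1/2}\Sigma^{1/2}\lambda_{n,\mu_0}=Y(f_n),\qquad n^{-1}\log R_n(\mu_0)=m(f_n).
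\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{co1}]
In each case it suffices to identify the uniform limit of the step paths in the
preceding proof and to check that $r$ is positive there.

(i) At $\mu_0\pm n^{-1/2}v$, the limit is $f_{\mp v}$. The proof of Lemma~\ref{le3}
applies to this path, because
$P(B(1/j)+b/j\in O)=P(B(1)+j^{-1/2}b\in O)\to2^{-d}$ for any $b\in\bR^d$. The two
signs give the same law, since $-f_{-v}$ is distributed as $f_v$ and $m(-h)=m(h)$.

(ii) The step paths of the $2n$ scaled sums converge uniformly to the path $h$
equal to $f(2t)$ for $t\le1/2$ and to $\tilde f(2t-1)$ for $t>1/2$. Here
$r(h)\ge r(f)/2>0$, $\oK(h)=\oK(f)\cap\oK(\tilde f)$ and
$2g(\cdot\,;h)=\tilde g_d$, so Lemmas \ref{le1} and~\ref{le2} apply with $N=2n$.
The minimum is negative w.p.1, because
\[
\nabla\tilde g_d(0_d)=-\int_0^1[W(t)+W(1-t)]\,dB(t),\qquad W(t)=\int_t^1w(s)\,ds,
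\]
is a nondegenerate normal vector.
\end{proof}

\end{document}
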